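\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}

\title{The $\Z_2$-Thurston norm of graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\Z_2$-Thurston norm of a mod $2$ homology class in a $3$-manifold measures the simplest embedded surface, orientable or not, in that class.
We give a formula for this norm on all aspherical graph manifolds.
Evaluating it takes polynomial time when the first Betti number is bounded, and is NP-hard in general.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $M$ be a closed, connected, orientable $3$-manifold.
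For a closed surface $F$, let $\chi_-(F)$ be the sum of $\max\{0,-\chi(F_i)\}$ over its components $F_i$.
The \textit{$\Z_2$-Thurston norm\/} $\|\xi\|$ of $\xi\in H_2(M;\Z_2)$ is the least value of $\chi_-(F)$ over the embedded surfaces $F$ representing $\xi$ \cite{JRT}.
It gives lower bounds for the size of triangulations \cite{JRT}, and it can be estimated by correction terms \cite{NW}.
Bredon and Wood \cite{BW} computed it for lens spaces.
Frohman \cite{F} and Rannard \cite{R} described the one-sided incompressible surfaces in Seifert manifolds, and Du \cite{D} determined the norm when the base is orientable.
Recently Du and Wang \cite{DW} settled the case of Sol manifolds.
These are the known cases recorded in \cite{DZ}.
As far as we know, the problem has remained open for non-orientable bases and for non-geometric graph manifolds.
In knot exteriors, the surfaces of Bredon and Wood were used by Teragaito \cite{T} to find the crosscap numbers of torus knots; see also \cite{JRST}.
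For arbitrary triangulated $3$-manifolds, deciding whether a given non-orientable surface embeds is NP-hard \cite{BMW}.

The ordinary Thurston norm of a graph manifold is a sum of contributions from its Seifert pieces, each determined by the class \cite{EN}.
This fails mod $2$.
The class determines only the parity of the number of sheets in a piece, and a one-sided surface can change its slope near a torus.
In this paper, we compute the norm for every aspherical graph manifold, and we study the complexity of the computation.

A \textit{slope\/} on a torus $T$ is a primitive class in $H_1(T;\Z)$ up to sign.
Join two slopes by an edge if their intersection number is $\pm2$.
The resulting graph $\mathcal B$ has three components, one for each non-zero class mod $2$.
We write $d(u,u')$ for the distance in $\mathcal B$ between the slopes of two non-zero classes.
It is read off from a continued fraction (Lemma \ref{bw}).
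Call $u$ \textit{even\/} if $u\equiv0\pmod 2$, and \textit{odd\/} otherwise.
For $u\equiv u'\pmod2$, and for a primitive class $\mu$ with $u\equiv0$ or $\mu\pmod 2$, put
\[
\delta(u,u')=
\begin{cases}
0&\text{if $u$ is even},\\
d(u,u')&\text{if $u$ is odd},
\end{cases}
\qquad
c(u,\mu)=
\begin{cases}
-|k|&\text{if $u=k\mu$},\\
0&\text{if $u\notin\Z\mu$ is even},\\
d(u,\mu)-1&\text{if $u\notin\Z\mu$ is odd}.
\end{cases}
\]

A \textit{graph structure\/} on $M$ is a decomposition along tori into \textit{blocks\/} $N_v=\Sigma_v\times S^1$, solid tori $V$, and \textit{collars\/} $T^2\times I$.
Here $\Sigma_v$ is a compact, connected, oriented surface with non-empty boundary.
Every boundary torus of a block is attached to a solid torus or a collar, and vice versa.
A boundary torus $T$ of $N_v$ has the basis $\sigma_T,h_v$, where $\sigma_T$ is the oriented boundary circle of $\Sigma_v$ and $h_v$ is the fiber.
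The meridian of a solid torus is written $\mu_V=p_V\sigma_T+q_Vh_v$.
We require that $p_V\ge1$ and that
\[
\chi_v:=\chi(\Sigma_v)+\sum_V\frac1{p_V}\le0,
\]
where the sum is over the solid tori attached to $N_v$.
Together with these solid tori, $N_v$ forms a Seifert manifold $M_v$ whose base orbifold has Euler characteristic $\chi_v$.
Thus $M$ is irreducible and aspherical.
Conversely, the torus decomposition gives such a structure on every aspherical graph manifold.
(From a non-orientable base one cuts off M\"obius bands, and refibers each resulting piece over the disk with two cone points of order $2$.)

The \textit{trace\/} of $\xi$ on a torus $T$ is the class in $H_1(T;\Z_2)$ of $F\cap T$, for any transverse representative $F$.
A \textit{labeling\/} for $\xi$ assigns a \textit{degree\/} $\lambda_v\ge0$ to each block, and a \textit{label\/}
\[
u_T=\lambda_v\sigma_T+a_Th_v\in H_1(T;\Z)
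\]
to each boundary torus $T$ of $N_v$.
The label must reduce mod $2$ to the trace of $\xi$, and the integers $a_T$ of each block must have sum zero.
The \textit{cost\/} of a labeling $u$ is
\begin{equation}\label{cost}
\cost(u)=\sum_v\lambda_v|\chi(\Sigma_v)|+\sum_Vc(u_{\partial V},\mu_V)+\sum_{\text{collars}}\delta(u_T,u_{T'}),
\end{equation}
where $T$ and $T'$ are the ends of the collar, identified by its product structure.

\begin{theorem}\label{main}
Let $M$ have a graph structure, and let $\xi\in H_2(M;\Z_2)$.
Then $\|\xi\|$ is the least cost of a labeling for $\xi$.
In particular, $\|\xi\|$ depends only on the traces of $\xi$.
\end{theorem}

The structure is \textit{reduced\/} if no $M_v$ is $T^2\times I$, and the fibers at the two ends of each collar have different slopes.
Every aspherical graph manifold other than a Sol torus bundle has a reduced structure.
Its \textit{graph\/} has a vertex for each block and an edge for each collar.
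We specify each collar by its gluing matrix, and each solid torus by a matrix taking $\sigma_T$ to $\mu_V$.
These matrices are given as words in the generators $(\sigma,h)\mapsto(\sigma\pm h,h)$ and $(\sigma,h)\mapsto(h,\sigma)$ of $GL_2(\Z)$.
The \textit{size\/} $s$ of the structure is $\sum_v|\chi(\Sigma_v)|$ plus the sum of $n+2$ over these words, where $n$ is the length of the word.
The class $\xi$ is specified by its traces.

\begin{theorem}\label{main2}
Suppose that we are given a reduced graph structure of size $s$ on $M$, and a class $\xi\in H_2(M;\Z_2)$.
\begin{itemize}
\item[(1)] If the graph has bounded treewidth, then $\|\xi\|$ can be computed in time polynomial in $s$.
This applies whenever $b_1(M)$ is bounded, and so to all rational homology spheres of this kind.
\item[(2)] Without this restriction, deciding whether $\|\xi\|$ is at most a given integer is NP-complete.
\end{itemize}
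\end{theorem}

\section{Preliminaries}\label{pre}

Let $u\ne u'$ be slopes which agree mod $2$.
Filling the ends of $T^2\times I$ along them gives a lens space $L(x,y)$, where $x=|u\cdot u'|$ is even.
Let $N(x,y)$ be the least genus of a closed, connected, non-orientable surface in it.

We use the following result of Bredon and Wood \cite[Theorem 6.1 and p.~107]{BW}, which is also recalled in \cite{T}.
Write $x/y$ as a continued fraction whose last partial quotient exceeds $1$, subtract $2$ from that quotient, and repeat.
Then $N(x,y)$ is the number of steps needed to reach $0$.
Equivalently, $2N(x,y)$ is the sum of the partial quotients of $x/y$, where a quotient is skipped if the preceding one was added and left the sum even.

\begin{lemma}\label{bw}
We have $d(u,u')=N(x,y)$.
There is a connected surface in $T^2\times I$ with Euler characteristic $-d(u,u')$, bounded by one curve of slope $u$ at one end and one curve of slope $u'$ at the other.
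\end{lemma}

\begin{proof}
In a suitable basis the two slopes are $x/y$ and $0$.
Each step above replaces a fraction by one whose determinant with it is $\pm2$.
Hence $d(u,u')\le N(x,y)$.

Two adjacent slopes of $\mathcal B$ cobound a once-punctured M\"obius band in $T^2\times I$.
To see this, take the standard M\"obius band in a solid torus, make it meet the core once, and drill out the core.
Stacking such bands along a shortest path gives the required surface.
Capping it with two disks shows that $N(x,y)\le d(u,u')$.
\end{proof}

Given a basis $\sigma,h$, we identify the slope of $\lambda\sigma+ah$ with $a/\lambda$, so that $h=\infty$.
Let $\Delta=\{\sigma,h,\sigma+h\}$.

\begin{lemma}\label{farey}
\begin{itemize}
\item[(1)] If a path of length $n$ in $\mathcal B$ joins $r$ to $r'$ and avoids $h$, then $|r-r'|\le2n$.
\item[(2)] Let $g$ be a word of length $n$.
If $u\in\Delta$ and $u'\in g\Delta$ agree mod $2$, then $d(u,u')\le n$.
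Every finite slope in $g\Delta$ has absolute value at most $n+1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Adjacent finite slopes $a/\lambda$ and $a'/\lambda'$ differ by $2/|\lambda\lambda'|\le2$.

(2) The initial subwords of $g$ give a chain of Farey triangles from $\Delta$ to $g\Delta$, in which consecutive triangles coincide or share an edge.
A Farey triangle has one vertex in each non-zero class mod $2$.
For consecutive triangles, the vertices in a given class are equal or adjacent in $\mathcal B$.
This proves the first assertion.
The second holds because the largest absolute value of a finite vertex, rounded up, grows by at most one at each step.
\end{proof}

A system of curves on a torus has \textit{type\/} $u$ if it consists of $|k|$ parallel essential curves of slope $u_0$, where $u=ku_0$ and $u_0$ is primitive.
The empty system has type $0$.

\begin{lemma}\label{collar}
Let $S\subset T^2\times I$ be a properly embedded surface without sphere components, whose boundary has types $u$ and $u'$ at the two ends.
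Then $-\chi(S)\ge\delta(u,u')$.
For any $u\equiv u'\pmod2$, some such surface gives equality.
\end{lemma}

\begin{proof}
The boundary curves are essential, so every component of $S$ has $\chi\le0$.
This proves the inequality for even $u$.

Let $u$ be odd.
Join adjacent boundary curves in pairs by annuli, pushed into the interior, so that one curve remains at each end.
This preserves $\chi$, and all components still have $\chi\le0$.
The two remaining curves lie in one component $S_0$, since neither is null-homologous mod $2$.
If their slopes agree, there is nothing to prove.
Otherwise, cap off $S_0$ in the lens space.
The closed surface meets a core once, so it is non-separating, and hence non-orientable.
Its genus is $-\chi(S_0)$.
Lemma \ref{bw} now gives $-\chi(S)\ge-\chi(S_0)\ge d(u,u')$.

For equality, use boundary-parallel annuli, together with the surface of Lemma \ref{bw} when $u$ is odd.
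(If the slopes agree, use a product annulus instead.)
\end{proof}

\begin{lemma}\label{solid}
Let $S$ be a properly embedded surface without sphere components in a solid torus with meridian $\mu$, and let $\partial S$ have type $u$.
Then $-\chi(S)\ge c(u,\mu)$.
For any $u\equiv0$ or $\mu\pmod2$, some such surface gives equality.
\end{lemma}

\begin{proof}
The only components with $\chi>0$ are meridian disks.
This proves the inequality when $u\in\Z\mu$ or $u$ is even.
In the remaining case, tube $S$ as above until it has one boundary curve, and cap it off in the lens space obtained by filling along $u$.
We obtain a non-orientable component of genus at most $1-\chi(S)$.
Thus $1-\chi(S)\ge d(u,\mu)$.

Equality is attained by meridian disks in the first case, and by annuli in the second.
In the third, use annuli and the surface of Lemma \ref{bw} capped by one meridian disk.
\end{proof}

Let $W_v$ be the part of \eqref{cost} which belongs to $M_v$.
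Summing over the solid tori of $M_v$, we have
\begin{equation}\label{W}
W_v=\lambda_v|\chi(\Sigma_v)|+\sum_Vc(u_{\partial V},\mu_V)
=\lambda_v|\chi_v|+\sum_V\Bigl(c(u_{\partial V},\mu_V)+\frac{\lambda_v}{p_V}\Bigr).
\end{equation}
The last bracket vanishes if $u_{\partial V}\in\Z\mu_V$, and is at least $\lambda_v/p_V$ otherwise.
In particular, $W_v\ge\lambda_v|\chi_v|\ge0$.

\section{Surfaces and labelings}\label{formula}

This section contains the proof of Theorem \ref{main}.
A surface in a block is \textit{horizontal\/} if it is transverse to the fibers, and \textit{vertical\/} if it is a union of fibers.

\begin{proposition}\label{upper}
If $u$ is a labeling for $\xi$, then $\|\xi\|\le\cost(u)$.
\end{proposition}

\begin{proof}
We first build a surface in each block.
Suppose that $\lambda_v>0$.
Since $\sum a_T=0$, there is a map $\psi_v\colon\Sigma_v\to S^1$ of degree $a_T$ on $\sigma_T$.
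Take the horizontal surface
\[
\{(x,z)\in\Sigma_v\times S^1: z^{\lambda_v}=\psi_v(x)\}.
\]
It is a $\lambda_v$-fold cover of $\Sigma_v$, and its boundary has the types $u_T$.
If $\lambda_v=0$, choose disjoint arcs in $\Sigma_v$ with $|a_T|$ endpoints on $\sigma_T$, and take the vertical annuli over them.

Complete these surfaces by the extremal surfaces of Lemmas \ref{collar} and \ref{solid}.
The result is a closed surface $F$ with $-\chi(F)=\cost(u)$, which has the same traces as $\xi$.

\begin{claim}\label{class}
We can choose $F$ to represent $\xi$.
\end{claim}

\begin{proof}[Proof of Claim \ref{class}]
The class $\xi-[F]$ has zero traces.
By the Mayer--Vietoris sequence, it is a sum of classes carried by single pieces.
Therefore it is a sum of vertical tori $\gamma\times S^1$, where $\gamma\subset\Sigma_v$ is a simple closed curve.
(The torus of a collar is parallel to a boundary torus of a block.)

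If $\lambda_v>0$, multiply $\psi_v$ by a map to $S^1$ which is dual to $\gamma$ and equals $1$ near $\partial\Sigma_v$.
If $\lambda_v=0$, add $\gamma$ to the curve system in $\Sigma_v$ and resolve the crossings.
Either change adds $[\gamma\times S^1]$ to $[F]$, and preserves $\chi(F)$ and the boundary curves.
\end{proof}

It remains to check that $\chi_-(F)=-\chi(F)$.
Let $C$ be a component of $F\cap M_v$.
If $\lambda_v=0$, then $C$ contains no meridian disk, and so $\chi(C)\le0$.
If $\lambda_v>0$, then $C\cap N_v$ covers $\Sigma_v$ with some degree $\lambda'$.
In this case $C$ contains at most $\lambda'/p_V$ meridian disks of $V$, and so $\chi(C)\le\lambda'\chi_v\le0$.
The components in the collars also have $\chi\le0$.
Hence so does every component of $F$.
\end{proof}

The next argument is the usual one for placing a surface in horizontal or vertical position; compare \cite{F,R}.
We apply it to spines of the blocks.
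This moves all the crosscaps into the collars and solid tori.

\begin{proposition}\label{lower}
There is a labeling $u$ for $\xi$ with $\cost(u)\le\|\xi\|$.
\end{proposition}

\begin{proof}
Call a surface representing $\xi$ \textit{minimal\/} if it realizes $\|\xi\|$ and has the fewest components among such surfaces.
Since $M$ is irreducible and aspherical, its spheres are null-homologous, and it contains no projective plane.
Thus a minimal surface $F$ satisfies $\|\xi\|=-\chi(F)$.

\begin{claim}\label{incomp}
If $D$ is a disk with $D\cap F=\partial D$, then $\partial D$ bounds a disk in $F$.
\end{claim}

\begin{proof}[Proof of Claim \ref{incomp}]
Otherwise compress $F$ along $D$.
If no sphere results, then $\chi_-$ decreases.
If a sphere results, then the compressed component was a null-homologous torus or Klein bottle, and we could have discarded it.
Both contradict minimality.
\end{proof}

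Choose a spine of $\Sigma_v$ with one vertex.
Its preimage $Y_v\subset N_v$ consists of a fiber $f_v$ and annuli whose boundary circles are attached to $f_v$.
Take a minimal surface $F$ transverse to all $Y_v$.
Choose it to minimize first $\sum_v|F\cap f_v|$, and then the number of closed curves of intersection with the annuli.

Let $A$ be one of the annuli.
Suppose that a circle of $F\cap A$ bounds a disk $D$ in $A$, which we take innermost.
By Claim \ref{incomp}, it also bounds a disk $D'\subset F$.
Replace $D'$ by a copy of $D$ pushed off $A$.
This changes neither the homology class nor the homeomorphism type of $F$, and it contradicts our choice.
Next, suppose that an arc of $F\cap A$ has both ends on one boundary circle of $A$.
An outermost such arc cuts off a disk, and pushing $F$ across that disk reduces $|F\cap f_v|$ by two.
This is again a contradiction.

Put $\lambda_v=|F\cap f_v|$.
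If $\lambda_v>0$, each annulus of $Y_v$ meets $F$ in $\lambda_v$ spanning arcs and no circles.
If $\lambda_v=0$, it meets $F$ in essential circles.
After an isotopy, $F$ is therefore horizontal or vertical in a regular neighborhood of $Y_v$.
We may take this neighborhood to be $N_v$.

In the horizontal case, $F\cap N_v$ is a $\lambda_v$-fold cover of $\Sigma_v$.
Orient it by the covering, and let $u_T=\lambda_v\sigma_T+a_Th_v$ be its boundary class on $T$.
The sum of these classes vanishes in $H_1(N_v;\Z)$, so $\sum a_T=0$.

In the vertical case, $F$ meets $T$ in some number $k_T$ of fibers, and $\sum k_T$ is even.
Choose $a_T\in\{0,\pm1\}$ with $a_T\equiv k_T\pmod 2$ and $\sum a_T=0$, and put $u_T=a_Th_v$.
Since no meridian is a fiber, $c$ and $\delta$ take the same values on $a_Th_v$ as on $k_Th_v$.

We have obtained a labeling for $\xi$.
In both cases $-\chi(F\cap N_v)=\lambda_v|\chi(\Sigma_v)|$.
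Adding the inequalities of Lemmas \ref{collar} and \ref{solid} gives $-\chi(F)\ge\cost(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Propositions \ref{upper} and \ref{lower}.
The set of labelings for $\xi$ is defined in terms of its traces only.
\end{proof}

\section{The case where the treewidth is bounded}\label{bounded}

Here we prove Theorem \ref{main2}(1).
Let the structure be reduced and of size $s$.
There are infinitely many labelings, and the main point is to find a cheapest one with small entries.
Put
\[
\Lambda=42s,\qquad R=\Lambda+3s+2.
\]

\begin{lemma}\label{apriori}
$\|\xi\|\le s$.
\end{lemma}

\begin{proof}
Reduce the entries of any labeling mod $2$, and choose signs to restore the sums.
This gives a labeling with $\lambda_v\in\{0,1\}$ and $a_T\in\{0,\pm1\}$.
Each non-zero label has its slope in $\Delta$, or else has the slope $\sigma-h$, which is adjacent to $\sigma+h$.
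By Lemma \ref{farey}(2), a word of length $n$ contributes at most $n+2$ to the cost.
\end{proof}

In a cheapest labeling, \eqref{W} now shows that each $W_v$, and each term $c$ or $\delta$, is at most $s$.

\begin{lemma}\label{degree}
Some cheapest labeling has $\lambda_v\le\Lambda$ for all $v$.
\end{lemma}

\begin{proof}
If $\chi_v<0$, then $\chi_v\le-1/42$, and \eqref{W} gives $\lambda_v\le42s$.

Suppose that $\chi_v=0$.
The base orbifold is Euclidean and is not an annulus.
So it is closed, or it is a disk with two cone points of order $2$.
In particular, at most one collar is attached to $N_v$, and the least common multiple $\lambda_0$ of its numbers $p_V$ is at most $6$.
If some label $u_{\partial V}$ is not in $\Z\mu_V$, then \eqref{W} gives $\lambda_v\le6s$.

Otherwise $\lambda_v=k\lambda_0$ for some $k$.
The labels on the solid tori are then $k$ times fixed integral classes.
So is the remaining label, if there is one, because $\sum a_T=0$.
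If $k>2$, replace it by $1$ or $2$, keeping its parity.
This preserves all slopes and parities, and $W_v$ remains zero.
The cost is unchanged, and now $\lambda_v\le12$.
\end{proof}

\begin{proposition}\label{small}
Some cheapest labeling has $\lambda_v\le\Lambda$ and $|a_T|\le sR\Lambda$ for all $v$ and $T$.
\end{proposition}

\begin{proof}
Start with the labeling of Lemma \ref{degree}.
In blocks of degree zero we may take $|a_T|\le1$.
In a block of degree $\lambda>0$, call the label $u=\lambda\sigma+ah$ \textit{large\/} if $|a|>R\lambda$.

\begin{claim}\label{shift}
Suppose that $u$ is large, and that the term $c$ or $\delta$ containing it is at most $s$.
Then replacing $u$ by $u'=u\pm2\lambda h$ does not increase that term.
\end{claim}

\begin{proof}[Proof of Claim \ref{shift}]
By Lemma \ref{farey}(2), a meridian has slope at most $s$ in absolute value.
So $u$ is not a multiple of it.
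If $u$ is even, the term is therefore zero before the change, and at most zero afterwards.

Let $u$ be odd, and let $w$ be the meridian, or the label at the other end of the collar.
We check that the slope of $w$ is either $h$ or has absolute value at most $s+\Lambda$.
Only the case of a collar is in question.
The fiber $h'$ at the other end has finite slope because the structure is reduced, and this slope has absolute value at most $s$.
If the slope of $w$ is finite, it differs from that of $h'$ by at most $|w\cdot h'|\le\Lambda$.
This proves the assertion.

We have $d(u,w)\le s+1$ and $|a/\lambda|>s+\Lambda+2(s+1)$.
By Lemma \ref{farey}(1), a shortest path from $u$ to $w$ passes through $h$.
The shear taking $u$ to $u'$ is an automorphism of $\mathcal B$ fixing $h$.
Hence
\[
d(u',w)\le d(u',h)+d(h,w)=d(u,h)+d(h,w)=d(u,w).
\]
This proves the claim for a collar.
For a solid torus, note that $c(u',w)\le d(u',w)-1$ for every odd $u'$.
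\end{proof}

Suppose that a block has two large labels whose coefficients $a$ have opposite signs.
Move each coefficient by $2\lambda$ towards zero, one after the other.
Claim \ref{shift} applies to both moves, even when the two labels belong to the same collar.
The result is again a cheapest labeling, and $\sum|a_T|$ has decreased.

After finitely many such steps, the large coefficients of each block all have the same sign.
A block has at most $s$ boundary tori, and its coefficients sum to zero.
Thus each coefficient has absolute value at most $sR\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(1)]
Consider only labelings as in Proposition \ref{small}.
Each degree, each coefficient, and each partial sum of the coefficients of a block has polynomially many possible values.
The entries of the gluing matrices have $O(s)$ digits.
So each term of \eqref{cost} can be evaluated in polynomial time by Lemma \ref{bw}.

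Find a rooted binary tree decomposition of the graph with bounded width and $O(s)$ nodes \cite{B}.
Assign each term of \eqref{cost} to one node whose bag contains the blocks involved in that term.
At each node we keep a table, indexed by a pair $(\lambda_v,S_v)$ for every block $v$ in the bag.
The entry is the least possible sum of the terms assigned to this node and its descendants, subject to two conditions:
\begin{itemize}
\item for $v$ in the bag, the degree is $\lambda_v$, and the coefficients of $v$ occurring in these terms have sum $S_v$;
\item for every block which occurs only below the node, the coefficients have sum zero.
\end{itemize}

The tables have polynomial size.
To compute one, combine the tables of the children by matching the degrees and adding the sums $S_v$.
In doing so, require $S_v=0$ for each block that leaves the bag.
Then insert the terms assigned to the node one at a time, trying all values of their coefficients.
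At the root, the least entry with all $S_v=0$ is $\|\xi\|$, by Theorem \ref{main}.

Finally, the first Betti number of the graph is at most $b_1(M)$.
So its treewidth is at most $b_1(M)+1$.
\end{proof}

\section{The case where the graph is arbitrary}\label{hard}

We turn to Theorem \ref{main2}(2).
The reduction rests on the fact that the trefoil has two cheap spanning surfaces with distant slopes, namely its Seifert surface and its M\"obius band.

Let $E$ be the trefoil exterior, with meridian $m$ and longitude $l$ chosen so that the regular fiber is $l+6m$.
It consists of a block over a pair of pants and two solid tori with $p_V=2$ and $3$.
Thus $\chi_E=-1/6$.
Consider labelings of $E$ for the non-zero class of $H_2(E,\partial E;\Z_2)$.
We write $W_E$ as in \eqref{W}, and $u$ for the label on $\partial E$.

\begin{lemma}\label{trefoil}
For every even integer $r$,
\[
W_E+d(u,l+rm)\ge\frac{|r-6|}{6}.
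\]
Equality can be attained if and only if $r=0$ or $r=6$.
\end{lemma}

\begin{proof}
Write $u=xm+yl$, with $x$ even and $y$ odd.
The degree is $\lambda=|x-6y|$.
By \eqref{W}, we have $W_E\ge\lambda/6\ge|x/y-6|/6$.
The component of $\mathcal B$ containing $l$ does not contain $m$.
So Lemma \ref{farey}(1) gives $d(u,l+rm)\ge|x/y-r|/2$.
The inequality follows.

Equality forces $x/y=r$ and $W_E=\lambda/6$.
If $\lambda=0$, then $r=6$.
If $\lambda>0$, then \eqref{W} shows that the labels on both solid tori are multiples of the meridians.
In that case $u$ is null-homologous in $E$, and $r=0$.

Conversely, the M\"obius band gives a labeling of degree $0$ with $r=6$ and $W_E=0$.
The Seifert surface gives one of degree $6$ with $r=0$ and $W_E=6-3-2=1$.
\end{proof}

\begin{lemma}\label{swap}
Let $a$ and $a'$ be odd integers.
Then $d(\sigma+ah,\,a'\sigma+h)\ge(a-a')/6$, with equality if and only if $a=a'=\pm1$.
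\end{lemma}

\begin{proof}
Denote the distance by $n$.
We have $n=0$ exactly when $a=a'=\pm1$.
Suppose that $n\ge1$.
Lemma \ref{farey}(1), applied in the bases $\sigma,h$ and $h,\sigma$, gives $|a-1/a'|\le2n$ and $|a'-1/a|\le2n$.
If $aa'>0$, it follows that $|a-a'|\le2n$.
If $aa'<0$, it follows that $|a-a'|<4n$.
In both cases the stated inequality is strict.
\end{proof}

We reduce from the NP-complete problem \textsc{Exact cover by $3$-sets} \cite{GJ}.
An instance consists of a set $X$ with $3n$ elements and a family $\mathcal T$ of $q$ triples in $X$.
The question is whether some subfamily partitions $X$.

We may assume that the incidence graph is connected.
Indeed, order the elements $x_i$ cyclically, and add new elements $y_i,y_i',y_i''$ and new triples $\{y_i,y_i',y_i''\}$ and $\{x_i,y_i,y_{i+1}\}$.
An exact cover must use all new triples of the first kind, and hence none of the second.

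Let $k_x\ge1$ be the number of triples containing $x$.
We build $M$ as follows.
\begin{itemize}
\item For $x\in X$, take a block $N_x$ whose base has genus $q$ and $k_x+1$ boundary circles.
Fill one boundary torus by a solid torus with meridian $\sigma+(k_x-2)h$.
\item For $t\in\mathcal T$, take a block $N_t$ whose base has genus $q$ and four boundary circles.
Attach a copy $E_t$ of $E$ to one boundary torus, by a collar with $\sigma\mapsto l+3m$ and $h\mapsto-m$.
Orient $E_t$ compatibly.
\item For $x\in t$, join $N_t$ to $N_x$ by a collar which exchanges $\sigma$ and $h$.
\end{itemize}
This is a reduced structure of polynomial size on a closed, connected, orientable manifold.

Give every $N_x$ and $N_t$ degree one.
Put the label $\sigma+h$ at both ends of each collar of the last kind, and take the M\"obius band in each $E_t$.
The remaining labels are then determined.
The construction in Proposition \ref{upper} produces a closed surface, and we let $\xi$ be its class.
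Put
\[
K=\sum_{v\in X\cup\mathcal T}|\chi_v|.
\]

\begin{proposition}\label{reduction}
We have $\|\xi\|\le K+q-n$ if and only if there is an exact cover.
\end{proposition}

\begin{proof}
In a labeling for $\xi$, the blocks $N_x$ and $N_t$ have odd degree.
Each of them has $|\chi_v|\ge2q-1$.
If one has degree at least $3$, then \eqref{W} shows that the cost is at least $K+2(2q-1)>K+q-n$.
So we need only consider labelings in which all these degrees are one.

For $x\in t$, let $\sigma+a_{tx}h$ and $\sigma+a'_{tx}h$ be the labels at the ends of the collar, on $N_t$ and $N_x$ respectively.
Both coefficients are odd.
Put
\[
r_t=3+\sum_{x\in t}a_{tx},\qquad A_x=k_x-2+\sum_{t\ni x}a'_{tx}.
\]
The fourth label of $N_t$ is $l+r_tm$ in the coordinates of $E_t$.
The label on the solid torus of $N_x$ is $\mu_V-A_xh$, and it is at distance $|A_x|/2$ from $\mu_V$.
Hence $W_t=|\chi_t|$ and $W_x=|\chi_x|+|A_x|/2$.

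By Lemmas \ref{trefoil} and \ref{swap},
\[
\cost(u)-K\ \ge\ \sum_t\frac{6-r_t}{6}+\sum_x\frac{A_x}{6}+\sum_{x\in t}\frac{a_{tx}-a'_{tx}}{6}.
\]
The coefficients cancel on the right-hand side.
Since $\sum_xk_x=3q$, that side equals $(3q+3q-6n)/6=q-n$.

Equality can be attained exactly when $a_{tx}=a'_{tx}=\pm1$ for all $x\in t$, every $r_t$ is $0$ or $6$, and every $A_x$ is zero.
The condition on $r_t$ says that the three signs at $t$ agree.
The condition on $A_x$ says that exactly one sign at $x$ is positive.
Thus such choices of signs correspond to exact covers, by taking the triples with positive signs.
Theorem \ref{main} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
Proposition \ref{reduction} shows that the problem is NP-hard.
By Theorem \ref{main} and Proposition \ref{small}, a labeling with polynomially bounded entries certifies any true upper bound.
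Its cost can be evaluated in polynomial time, so the problem is in NP.
\end{proof}

\section{Examples and comments}\label{ex}

\begin{example}
Let $\Sigma$ be a once-punctured torus.
Glue two copies of $\Sigma\times S^1$ so that $\sigma'=3\sigma+8h$, and let $\xi$ have non-zero trace.
Both degrees are odd, and the labels are $\lambda\sigma$ and $\lambda'\sigma'$.
The path $8/3,\,2,\,0$ is a shortest one in $\mathcal B$, so $d(\sigma,\sigma')=2$.
Hence $\|\xi\|=1+1+2=4$.
\end{example}

\begin{example}
Degrees $0$ and $1$ do not suffice.
Fill the block over a pair of pants along $5\sigma+h$, $5\sigma+h$ and $5\sigma-2h$.
Let $\xi$ have odd intersection with the fiber.
The labeling by the three meridians has degree $5$ and cost $2$.
In degree $1$, each of the first two labels is at distance at least $2$ from its meridian, so the cost is at least $3$.
In degree $3$ the cost is also at least $3$, and in degree $\lambda\ge5$ it is at least $2\lambda/5$.
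Thus $\|\xi\|=2$, and only degree $5$ attains it.
\end{example}

\begin{example}
A torus bundle with monodromy $g$ has a structure with one block, over an annulus, and one collar.
A class with zero trace has norm zero.
For any other class, the norm is the minimum of $d(u,gu)$ over the slopes $u$ which reduce to the trace.
This is the situation of the torus bundles studied in \cite{DW}.
\end{example}

\begin{example}
Each crosscap in the base of a Seifert manifold contributes a piece $Q$ fibered over the disk with two cone points of order $2$.
Its degree $\lambda$ is always even, and we can take it to be zero.
Indeed, degree zero gives $W_Q=0$, which settles the case of an even label on $\partial Q$.
If that label $u$ is odd and $\lambda>0$, then one of the other two labels is not a multiple of its meridian.
So \eqref{W} gives $W_Q\ge\lambda/2$, while $d(u,h)\le\lambda/2$ by Lemma \ref{bw}.
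Replacing $u$ by $h$ therefore does not raise the cost.
Thus a crosscap contributes just the term $\delta$ of its collar, and Theorem \ref{main} gives the norm for non-orientable bases as a minimum over the labels of a single block.
\end{example}

The size $s$ counts partial quotients by their values, as a layered triangulation does.
It can be exponential in the number of digits of the Seifert invariants.
We do not know whether Theorem \ref{main2}(1) holds for invariants written in binary, even for Seifert manifolds with three exceptional fibers.

\end{document}
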